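\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{{\mathbf A}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Hs}{{\mathsf H}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\title{Non-abelian intersections of adelic groups\\ and Galois groups of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

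\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the function field of a projective variety, or of a projective arithmetic scheme, of dimension at least three. We show that a torsor under a linear algebraic group over $K$ is the same as a compatible system of torsors over the adelic rings. We also show that every compatible family of local Galois extensions, unramified at almost all divisors, comes from a unique global extension. Wild ramification is allowed. Both statements fail for surfaces.
\end{abstract}

\section{Introduction}

Higher adeles, due to Parshin~\cite{Par} and Beilinson~\cite{Bei}, attach to an $n$-dimensional scheme $X$ a ring $\A_X(I,\OO_X)$ for each set of codimensions $I\subset\{0,\ldots,n\}$. On a regular projective surface the rings of $I$ and $J$ intersect in the ring of $I\cap J$. This theorem goes back to Fimmel and Parshin, and was generalized by Budylin and Gorchinskiy~\cite{BG}. Badulin~\cite{Bad} has since treated normal projective surfaces, and regular projective threefolds over a countable field. One instance of the formula has no counterpart for curves: the function field is
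$$
K=\A_X(\{0,1\},\OO_X)\cap\A_X(\{0,2\},\OO_X)\,.
$$
In other words, compatible formal expansions always come from a rational function. Higher class field theory~\cite{KS} has a similar feature: the relations in the idele class group of a surface come from curves and points, and not from the global field.

We ask whether non-abelian global objects, and above all Galois extensions of $K$, can also be built from local ones. We prove that they can when $X$ is projective over a field or over $\Z$ and $n\geqslant 3$. Theorem~\ref{theor-vect} lifts the above formula from functions to vector bundles, and hence to torsors under all linear algebraic groups. Theorem~\ref{theor-gal} is a non-abelian reciprocity law: local extensions that are glued along flags and are unramified at almost all divisors come from a unique extension of $K$. Thus the fundamental group of any open subset of a normal $X$ is an amalgam of local fundamental groups, Corollary~\ref{cor-pi}. The two theorems need no assumption on singularities, on the characteristic, or on tameness, and they apply to every finitely generated field of Kronecker dimension at least three. Both are false for $n=2$, Proposition~\ref{prop-contr}.

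The closest earlier results are as follows. Groechenig~\cite{Gro} proved descent for perfect complexes along the full system of adeles. There the object over $K$ is a part of the data, while we have to construct it. Harbater and Hartmann~\cite{HH} derived patching over fields from an intersection property and a factorization of matrices, and we follow this pattern. Their theory concerns curves over a complete discretely valued field, and it led to a description of the Galois groups of such function fields as amalgams~\cite{HHKPS}. Here no complete ground field is available. The method of Wiesend~\cite{KeS},~\cite{Dri} builds coverings and $\ell$-adic sheaves of arithmetic schemes from curves, using finiteness of residue fields and hypotheses of tameness.

Our main tool is a factorization theorem for adelic matrices, Proposition~\ref{prop-fact}. Its proof combines the limit over closed subschemes from~\cite{BG} with the ideas of Grothendieck's effective Lefschetz theorem~\cite{SGA2}. The new difficulties are that the data have poles or wild ramification, so that no formal vector bundle is given, and that on an arithmetic threefold the cohomology along an ample divisor does not vanish.

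Our theorems reduce global questions to local ones and do not solve the latter. The local Galois groups involve those of function fields of smaller dimension, and we do not describe them. Analogues for gerbes are also left open.

\section{Statement of the main results}

Let $\Lambda$ be a field or $\Z$. Let $X$ be an integral scheme of dimension $n\geqslant 2$, flat and projective over $\Lambda$, with function field $K$. We write $x\succ y$ if $y\ne x$ lies in the closure $\bar x$. A \emph{flag} is a chain $\Delta=(x_0\succ\ldots\succ x_p)$ of \emph{non-generic} points. The letters $\delta$ and $\eta$ always denote points of codimension one and two. ``Almost all'' means all but finitely many.

Let $\Oh_x$ be the completion of the local ring $\OO_x$. If $x\succ x_0$, let $\Oh_{x\Delta}$ be the $\m_x$-adic completion of $\OO_x\otimes_{\OO_{x_0}}\Oh_\Delta$. This defines for each flag a Noetherian flat $\OO_{x_0}$-algebra $\Oh_\Delta$, and inclusions of flags give homomorphisms of these rings. Put $K_\Delta:=K\otimes_{\OO_{x_0}}\Oh_\Delta$.

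For a non-empty set $I\subset\{1,\ldots,n\}$, put
$$
\A_I:=\A_X(I,\OO_X),\qquad \K_I:=\A_X(\{0\}\cup I,\OO_X)=\A_X(I,\Kc)\,,
$$
where $\Kc$ is the constant sheaf $K$. We write $\K_{12}$ for $\K_{\{1,2\}}$, and so on. We use the following standard facts, see~\cite{Hub},~\cite[Sec.~2]{BG}. The functor $\A_X(I,-)$ on quasicoherent sheaves is exact and commutes with filtered colimits. An adele is determined by its components at the flags whose set of codimensions is $I$. For $\K_I$ these components lie in the rings $K_\Delta$. Applying this to $\Kc/\OO_X$, we see that an element of $\K_I$ with all components in $\Oh_\Delta$ belongs to $\A_I$. For a coherent sheaf $\Fc$, the group $\A_X(\{i\},\Fc)$ is the product of the completed stalks at the points of codimension $i$. Finally, $\A_{12}$ consists of all families $a_{\delta\eta}\in\Oh_{\delta\eta}$ such that for each $\delta$ and each $j$,
\begin{equation}\label{eq-adelic}
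a_{\delta\eta}\in\Oh_\eta+\m_\delta^j\,\Oh_{\delta\eta}\quad\text{for almost all }\eta\in\bar\delta\,.
\end{equation}

Fix an integer $m$ with $2\leqslant m\leqslant n$. An object of the category $\Vect_m(X)$ is a system of finitely generated projective $\K_I$-modules $M_I$, for $\varnothing\ne I\subset\{1,\ldots,m\}$, with transitive isomorphisms $M_I\otimes_{\K_I}\K_J\cong M_J$ for $I\subset J$.

\begin{theor}\label{theor-vect}
The functor $V\mapsto(V\otimes_K\K_I)$ from finite-dimensional $K$-vector spaces to $\Vect_m(X)$ is fully faithful. If $m\geqslant 3$, it is an equivalence.
\end{theor}

\begin{corol}\label{cor-tors}
Let $m\geqslant3$, and let $I$ run through the non-empty subsets of $\{1,\ldots,m\}$.
\begin{itemize}
\item[(i)] For any affine algebraic group $G$ over $K$, the groupoid of $G$-torsors over $K$ is equivalent to the groupoid of compatible systems of $G$-torsors over the rings $\K_I$.
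\item[(ii)] For any quasi-projective $K$-scheme $Y$, we have $Y(K)=\varprojlim_I Y(\K_I)$.
\item[(iii)] A matrix in $\GL_r(\K_{12})$ belongs to $\GL_r(\K_1)\cdot\GL_r(\K_2)$ if and only if its image over $\K_{123}$ belongs to the image of $\GL_r(\K_{13})\cdot\GL_r(\K_{23})$.
\end{itemize}
\end{corol}

For Galois extensions, the adelic restrictions can be replaced by the classical condition on ramification. An object of the category $\Cov_m(X)$ is a family of finite \'etale $K_\Delta$-algebras $M_\Delta$, one for each flag of points of codimension at most $m$, with transitive isomorphisms $M_\Delta\otimes_{K_\Delta}K_{\Delta'}\cong M_{\Delta'}$ for $\Delta\subset\Delta'$. We require only that $M_\delta$ be unramified for almost all $\delta$, that is, come from a finite \'etale $\Oh_\delta$-algebra.

\begin{theor}\label{theor-gal}
The functor $L\mapsto(L\otimes_KK_\Delta)$ from finite \'etale $K$-algebras to $\Cov_m(X)$ is fully faithful. If $m\geqslant3$, it is an equivalence.
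\end{theor}

\begin{corol}\label{cor-pi}
Let $X$ be normal, let $n\geqslant3$, and let $U\subset X$ be a dense open subset. Then the category of finite \'etale coverings of $U$ is equivalent to the category of compatible families of finite \'etale coverings of the schemes $U_\Delta:=U\times_X\Spec\Oh_\Delta$, where $\Delta$ runs through all flags.
\end{corol}

This is the universal property that makes $\pi_1(U)$ the amalgam of the fundamental groupoids of the schemes $U_\Delta$. The absolute Galois group of $K$ is the inverse limit of these amalgams over $U$.

\begin{lemma}\label{lemma-red}
It is enough to prove Theorems~\ref{theor-vect} and~\ref{theor-gal} for projective spaces over $\Lambda$.
\end{lemma}
\begin{proof}
There is a finite surjective morphism from $X$ to a projective space $P$ over $\Lambda$. For a field this is Noether normalization, and for $\Z$ it is~\cite[Th.~8.1]{GLL}. The morphism preserves codimensions. Let $K_0$ be the function field of $P$. Adeles commute with finite direct images,~\cite[Lemma~1]{BG}. Hence the ring $\K_I$ of $X$ is obtained from that of $P$ by applying $K\otimes_{K_0}-$, and the same holds for the product of the rings $K_\Delta$ over the flags above a given flag of $P$.

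An object of $\Vect_m(X)$ is therefore an object of $\Vect_m(P)$ with an action of $K$, and morphisms are the $K$-linear ones. This settles Theorem~\ref{theor-vect}.

Let $K_s$ be the separable closure of $K_0$ in $K$. Finite radicial surjections do not change the category of finite \'etale algebras, and $K_s/K_0$ is unramified almost everywhere. So an object of $\Cov_m(X)$ amounts to an object of $\Cov_m(P)$ together with a morphism to it from the family induced by $K_s$. Finite \'etale $K$-algebras have the same description over $K_0$. This settles Theorem~\ref{theor-gal}.
\end{proof}

From now on, except in the proofs of the two corollaries, $X=\Pb^d_\Lambda$. Thus $d=n$ for a field and $d=n-1$ for $\Z$. All divisors are effective, and $f_Z$ denotes a local equation of a divisor $Z$. Every element of $\K_I$ has \emph{poles bounded by} some divisor $D$, that is, it lies in $\A_X(I,\OO_X(D))$.

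\section{Intersections}

We need two easy cases of the linear intersection problem. The method is that of~\cite[Sec.~5]{BG}.

For a divisor $Z$, let $\Kc_Z$ be the sheaf of total rings of fractions of $\OO_Z$. Put $N_{Z,\eta}:=\Kc_{Z,\eta}/\OO_{Z,\eta}$, and view it as a constant sheaf on $\bar\eta$. Since $Z$ is Cohen--Macaulay, there is an exact sequence
\begin{equation}\label{eq-cousin}
0\longrightarrow\OO_Z\longrightarrow\Kc_Z\longrightarrow\bigoplus\nolimits_\eta N_{Z,\eta}\,.
\end{equation}
If a flag $\Delta$ begins with a point $x$ of codimension at least two, then
\begin{equation}\label{eq-K}
\Kc_{Z,x}\otimes\Oh_\Delta=\bigoplus\nolimits_{\delta\succ x}\Oh_{\delta\Delta}/f_Z\,.
\end{equation}
Every element of $N_{Z,\eta}$ is killed by a power of $\m_\eta$. Hence $N_{Z,\eta}=N_{Z,\eta}\otimes\Oh_\eta$, and for $\eta\succ\xi$ we have
\begin{equation}\label{eq-N}
N_{Z,\eta}\otimes_{\OO_\xi}\Oh_\xi=N_{Z,\eta}\otimes_{\OO_\eta}\Oh_{\eta\xi}=
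\Big(\bigoplus\nolimits_{\delta\succ\eta}\Oh_{\delta\eta\xi}/f_Z\Big)\Big/\big(\Oh_{\eta\xi}/f_Z\big)\,.
\end{equation}

\begin{lemma}\label{lemma-lin}
\begin{itemize}
\item[(i)] The maps $\Oh_\Delta\to\Oh_{\delta\Delta}$ are injective. Hence so are the maps $K_\Delta\to K_{\delta\Delta}$ and $\K_I\to\K_{\{1\}\cup I}$.
\item[(ii)] For a non-generic point $x$, we have $\Oh_x=\varprojlim_Z\Oh_x/f_Z$.
\item[(iii)] Let $\xi$ have codimension at least three. Suppose given $c_x\in\Oh_{x\xi}$ for all $x\succ\xi$ of codimension one or two, with $c_\delta=c_\eta$ in each $\Oh_{\delta\eta\xi}$. Then all $c_x$ come from one element of $\Oh_\xi$.
\item[(iv)] The following sequences are exact, where $3\leqslant k\leqslant n$:
$$
0\to K\to\K_1\oplus\K_2\to\K_{12},\qquad 0\to\K_k\to\K_{1k}\oplus\K_{2k}\to\K_{12k}\,.
$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $Z=j\bar\delta$, the map $\Oh_\Delta/f_Z\to\Oh_{\delta\Delta}/f_Z$ is injective by~\eqref{eq-cousin},~\eqref{eq-K}, and flatness. The ideals $f_{j\bar\delta}\,\Oh_\Delta$ have zero intersection, because $\Oh_\Delta$ is complete with respect to an ideal containing $f_{\bar\delta}$.

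(ii) Let $(c_Z)$ be a compatible family and let $Z_0$ pass through $x$. The elements $c_{jZ_0}$ have a unique limit $c\in\Oh_x$. Comparison with $c_{Z+jZ_0}$ shows that $c-c_Z\in(f_Z,f_{Z_0}^j)$ for all $j$. So $c\equiv c_Z$ modulo $f_Z$ by Krull's theorem.

(iii) Tensor~\eqref{eq-cousin} with $\Oh_\xi$. By~\eqref{eq-K} and~\eqref{eq-N}, the residues of the $c_\delta$ modulo $f_Z$ form an element of $\Oh_\xi/f_Z$. By~(ii), some $c\in\Oh_\xi$ maps to all $c_\delta$. By~(i), it maps to all $c_\eta$ as well.

(iv) For the second sequence, bound the poles by a divisor $D$ and apply~(iii) at each point of codimension $k$, after multiplication by $f_D$.

For the first one, let $a_1\in\K_1$ and $a_2\in\K_2$ agree in $\K_{12}$ and have poles bounded by $D$. By~\eqref{eq-cousin}, $a_1$ gives compatible sections $a_Z\in H^0(Z,\OO_Z(D))$. The obstruction to lifting $a_Z$ to $X$ lies in $H^1(X,\OO_X(D-Z))$, which is zero unless $X=\Pb^1_\Z$. In that case the group is finitely generated. Adding to $Z$ the divisor of an integer shows that the obstruction is divisible by this integer, so it vanishes again. The lift is unique when $Z$ has large degree. Therefore one section $a\in H^0(X,\OO_X(D))$ induces all $a_Z$. Then $a_1=a$, and $a_2=a$ by~(i).
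\end{proof}

\section{Factorization of adelic matrices}

In this section $n\geqslant3$. Both theorems are deduced from the following statement.

\begin{prop}\label{prop-fact}
Let $g\in\GL_r(\A_{12})$. Suppose that there is a divisor $D$ such that almost every point $\xi$ of codimension three satisfies the following condition.
\begin{itemize}
\item[$(*)$] For some $N$, there are matrices $a_x$ of size $r\times N$ and $b_x$ of size $N\times r$ over $\Oh_{x\xi}$, given for all $x\succ\xi$ of codimension one or two, such that $a_xb_x=f_D\cdot 1$ and
$$
a_\delta=g_{\delta\eta}\,a_\eta,\qquad b_\delta\,g_{\delta\eta}=b_\eta\qquad\text{over }\Oh_{\delta\eta\xi}\,.
$$
\end{itemize}
Then $g=u_1u_2^{-1}$ with $u_1\in\GL_r(\K_1)$ and $u_2\in\GL_r(\K_2)$.
\end{prop}

Fix such a matrix $g$. For a divisor $Z$ and a point $\eta$, formula~\eqref{eq-K} turns the components $g_{\delta\eta}$ into a matrix $g_\eta\in\GL_r(\Kc_{Z,\eta}\otimes\Oh_\eta)$. By~\eqref{eq-adelic}, it lies in $\GL_r(\Oh_\eta/f_Z)$ for almost all $\eta$. So we can twist the sequence~\eqref{eq-cousin} and define
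$$
\Ec_Z:=\ker\Big(\Kc_Z^r\longrightarrow\bigoplus\nolimits_\eta N_{Z,\eta}^r,\quad v\mapsto(g_\eta^{-1}v)_\eta\Big)\,.
$$

\begin{lemma}\label{lemma-E}
The sheaf $\Ec_Z$ is a coherent reflexive $\OO_Z$-module. It is free of rank $r$ at the points of $Z$ of codimension at most two in $X$. For any divisors $Z$ and $Z'$, there is an exact sequence
\begin{equation}\label{eq-E}
0\longrightarrow\Ec_{Z'}(-Z)\longrightarrow\Ec_{Z'+Z}\longrightarrow\Ec_Z\,,
\end{equation}
whose last map is surjective at the points of codimension at most two.
\end{lemma}
\begin{proof}
Locally on $Z$, there is a non-zero-divisor that clears the denominators of all $g_\eta$. By~\eqref{eq-cousin}, it multiplies the quasicoherent sheaf $\Ec_Z$ into $\OO_Z^r$. So $\Ec_Z$ is coherent. Its stalk at $\delta$ is $(\OO_\delta/f_Z)^r$, and its completed stalk at $\eta$ is $g_\eta(\Oh_\eta/f_Z)^r$. The double dual of $\Ec_Z$ is a subsheaf of $\Kc_Z^r$ with the same stalks at all $\eta$, so it equals $\Ec_Z$.

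The sequence $0\to\OO_{Z'}(-Z)\to\OO_{Z'+Z}\to\OO_Z\to0$ induces short exact sequences of the sheaves $\Kc_Z$ and of the modules $N_{Z,\eta}$. Taking kernels gives~\eqref{eq-E}. Surjectivity follows from the description of the stalks.
\end{proof}

Call a point of codimension three \emph{bad} if, for some $Z$ and $Z'$, the last map in~\eqref{eq-E} is not surjective at this point. The next lemma is the only place where condition~$(*)$ is used.

\begin{lemma}\label{lemma-bad}
There are only finitely many bad points.
\end{lemma}
\begin{proof}
The cokernel of $\Ec_{2D}\to\Ec_D$ is coherent and is supported in codimension at least three. So it suffices to show that a point $\xi$ is not bad if it satisfies~$(*)$ and lies outside this support.

Put $Q:=\bigoplus_{\delta\succ\xi}K_{\delta\xi}/\Oh_{\delta\xi}$. We write $[f]$ for the submodule killed by $f$. By~\eqref{eq-K}, division by $f_Z$ identifies $\Kc_{Z,\xi}\otimes\Oh_\xi$ with $Q[f_Z]$. Let $T\subset Q^r$ and $T_0\subset Q$ be the unions, over all $Z$, of the images of $\Ec_{Z,\xi}\otimes\Oh_\xi$ and of $\Oh_\xi/f_Z$. By~\eqref{eq-E}, the image of $\Ec_{Z,\xi}\otimes\Oh_\xi$ is $T[f_Z]$, and the last map in~\eqref{eq-E} becomes the multiplication
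$$
f_{Z'}\colon T[f_{Z'}f_Z]\longrightarrow T[f_Z]\,.
$$
Thus it is enough to show that $T$ is a divisible $\OO_\xi$-module. By the choice of $\xi$, we know that $T[f_D]\subset f_DT$.

By flatness and~\eqref{eq-N}, a vector $v=(v_\delta)$ belongs to $\Ec_{Z,\xi}\otimes\Oh_\xi$ if and only if, for each $\eta\succ\xi$, the family $(g_{\delta\eta}^{-1}v_\delta)_\delta$ comes from $(\Oh_{\eta\xi}/f_Z)^r$. The same criterion with $g=1$ describes $\Oh_\xi/f_Z$. Hence, by~$(*)$, the matrices $b_\delta$ and $a_\delta$ define maps $T\to T_0^N\to T$ with composition $f_D$.

The module $T_0=K_\xi/\Oh_\xi$ is divisible. So the image $T'$ of $T_0^N$ in $T$ is divisible and contains $f_DT$. Given $t\in T$, write $f_Dt=f_Dt'$ with $t'\in T'$. Then $t-t'\in T[f_D]\subset f_DT\subset T'$. Therefore $T=T'$.
\end{proof}

For a coherent sheaf $\Fc$, put $\Hs^i(\Fc):=\varinjlim_UH^i(U,\Fc)$, where $U$ runs through the open subsets whose complement has codimension at least four. For $n=3$ this is the usual cohomology. A short sequence that is exact at all points of codimension at most three gives a long exact sequence of these groups. This applies to~\eqref{eq-E} whenever $Z$ contains no bad points.

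Let $S=\Lambda[t_0,\ldots,t_d]$ be the homogeneous coordinate ring. We write $\Hs^i_*(\Fc)$ for the graded $S$-module $\bigoplus_l\Hs^i(\Fc(l))$.

\begin{lemma}\label{lemma-coh}
Let $Z$ be a divisor.
\begin{itemize}
\item[(i)] We have $\Hs^0(\Ec_Z(l))=0$ for $l\ll0$.
\item[(ii)] If $d\geqslant3$, or if $\Lambda=\Z$ and $Z$ is the divisor of an integer, then $\Hs^1_*(\Ec_Z)$ is finitely generated over $S$. In particular, $\Hs^1(\Ec_Z(l))=0$ for $l\ll0$.
\item[(iii)] If $X=\Pb^2_\Z$, then $\Hs^1(\Ec_Z(l))$ is torsion-free for $l\ll0$.
\end{itemize}
\end{lemma}
\begin{proof}
The sheaf $\OO_Z$ has depth at least three at the points of $Z$ of codimension at least four in $X$. So $\Hs^i(\OO_Z(l))=H^i(Z,\OO_Z(l))$ for $i\leqslant1$. Since $d\geqslant2$, the module $\Hs^0_*(\OO_Z)$ is a quotient of $S$, and
$$
\Hs^1(\OO_Z(l))=\ker\big(H^2(X,\OO_X(l)(-Z))\to H^2(X,\OO_X(l))\big)\,.
$$
This group is zero in case~(ii) and is torsion-free in case~(iii).

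Dualizing a presentation of $\Ec_Z^\vee$ gives an exact sequence $0\to\Ec_Z\to\mathcal P_0\to\mathcal P_1$, where the $\mathcal P_i$ are finite sums of twists of $\OO_Z$. This proves~(i). It also shows that the kernel of $\Hs^1_*(\Ec_Z)\to\Hs^1_*(\mathcal P_0)$ is a subquotient of the finitely generated module $\Hs^0_*(\mathcal P_1)$. This proves~(ii) and~(iii).
\end{proof}

The next lemma is a standard Mittag-Leffler argument from formal geometry.

\begin{lemma}\label{lemma-ML}
Let $H$ be a divisor without bad points such that $\Hs^1_*(\Ec_H)$ is finitely generated. Let $z\in H$ have codimension at most two in $X$. Then, for some $l$, there are $r$ elements of $\varprojlim_j\Hs^0(\Ec_{jH}(l))$ that give a basis of the stalk of $\Ec_H(l)$ at $z$.
\end{lemma}
\begin{proof}
Let $h\in S$ be an equation of $H$, and put $F_j:=\Hs^0_*(\Ec_{jH})$. All elements below are homogeneous. The obstruction to lifting from $F_j$ to $F_{j+1}$ is the boundary map $\partial_j\colon F_j\to\Hs^1_*(\Ec_H)$, which shifts degrees.

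For $c\leqslant j$, the first map of~\eqref{eq-E} gives an embedding $h^{j-c}\colon F_c\to F_j$, and $\partial_j\circ h^{j-c}=\partial_c$. So the images of the $\partial_j$ increase. They stabilize at some $j=c$. Given $j>c$ and $v_j\in F_j$, choose $w\in F_c$ with $\partial_cw=\partial_jv_j$. Then $v_j-h^{j-c}w$ lifts to some $v_{j+1}\in F_{j+1}$, and $v_{j+1}$ and $v_j$ have the same image in $F_{j-c}$.

Starting from any $v_{c+1}\in F_{c+1}$, we obtain in the limit a compatible family with the same image in $F_1$ as $v_{c+1}$. It remains to note that $\Ec_{(c+1)H}(l)$ is globally generated for $l\gg0$, and to apply Lemma~\ref{lemma-E} at $z$.
\end{proof}

\begin{lemma}\label{lemma-sect}
For some $l$ and $\delta$, there are $r$ elements of $\varprojlim_Z\Hs^0(\Ec_Z(l))$ that give a basis of the stalk of $\Ec_{\bar\delta}(l)$ at $\delta$. Here $Z$ runs through all divisors.
\end{lemma}
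\begin{proof}
By Lemma~\ref{lemma-bad} and prime avoidance, there is a divisor $H$ of positive degree without bad points. Suppose that $(\tau_j)\in\varprojlim_j\Hs^0(\Ec_{jH}(l))$ is given. For a divisor $Z$, the obstruction to lifting $\tau_j$ to $Z+jH$ is a class
$$
o_{Z,j}\in\Hs^1\big(\Ec_Z(l)(-jH)\big)\,.
$$
By Lemma~\ref{lemma-coh}(i), a lift is unique for $j\gg0$. So if for each $Z$ we have $o_{Z,j}=0$ for $j\gg0$, then $(\tau_j)$ extends to a compatible family on all divisors.

If $d\geqslant3$, the obstructions vanish by Lemma~\ref{lemma-coh}(ii). Lemma~\ref{lemma-ML}, applied at a generic point of $H$, then finishes the proof.

Now let $X=\Pb^2_\Z$. All cohomology groups below are finitely generated abelian groups. Choose a prime $p$ whose fibre $V$ contains no bad points, and a point $z\in H\cap V$ of codimension at most two. We identify $\OO_X(-aV)$ with $\OO_X$ by means of $p^a$. Lemma~\ref{lemma-ML} applies to $V$. It gives an integer $l$ and $r$ families $(\sigma_a)\in\varprojlim_a\Hs^0(\Ec_{aV}(l))$ that form a basis at $z$.

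We first move from $V$ to $H$. Let $\omega_a\in\Hs^1(\Ec_{jH}(l))$ be the obstruction to lifting $\sigma_a$ to $jH+aV$. Then $p^a\omega_a=0$ and $\omega_1=p^{a-1}\omega_a$. The $p$-primary torsion subgroup is finite, so $\omega_1=0$. By Nakayama's lemma, lifts of the $r$ sections $\sigma_1$ form a basis of $\Ec_{jH+V}(l)$ at $z$. Hence, for every $j$ and with the same $l$, the sheaf $\Ec_{jH}(l)$ has $r$ sections that form a basis at $z$.

By Lemma~\ref{lemma-coh}(i) and~(iii), the maps
$$
\Hs^0(\Ec_{(j+1)H}(l))\longrightarrow\Hs^0(\Ec_{jH}(l))
$$
are injective with torsion-free cokernel for $j\gg0$. The ranks stabilize, so these maps are eventually isomorphisms. We obtain $r$ compatible families $(\tau_j)$ that form a basis at $z$, and therefore at a generic point of $H$.

Finally, we show that their obstructions vanish. By Lemma~\ref{lemma-coh}(ii) for the divisor $aV$, the section $\tau_j$ lifts to $jH+aV$ when $j$ is large with respect to $a$. By restriction, it does so for all $j$ and $a$. The divisor $jH+aV$ has no bad points, and $o_{Z,j}$ equals $p^a$ times the obstruction to lifting further to $Z+jH+aV$. So $o_{Z,j}$ is divisible by all powers of $p$. For $j\gg0$ it lies in a free abelian group, by Lemma~\ref{lemma-coh}(iii). Thus $o_{Z,j}=0$.
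\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-fact}]
An element of $\varprojlim_Z\Hs^0(\Ec_Z(l))$ has stalks $v_\delta\in\Oh_\delta(l)^r$. Its completed stalks at $\eta$, multiplied by $g_\eta^{-1}$, define a vector $v_\eta\in\Oh_\eta(l)^r$ by Lemma~\ref{lemma-lin}(ii). We have $v_\delta=g_{\delta\eta}v_\eta$, since this holds modulo all powers of $\m_\delta$. After division by $t_0^l$, we get vectors $v_1\in\K_1^r$ and $v_2\in\K_2^r$ with $v_1=gv_2$. By Lemma~\ref{lemma-sect}, for some $\delta$ the components of such vectors $v_1$ span $K_\delta^r$.

Condition~$(*)$ is preserved by direct sums and by $g\mapsto{}^tg^{-1}$. Apply the preceding paragraph to $g\oplus{}^tg^{-1}$. We get $r\times r$ matrices $u_i$ and $w_i$ over $\K_i$ such that $u_1=gu_2$ and $w_1g=w_2$, with $u_1$ and $w_1$ invertible at the same point $\delta$. By Lemma~\ref{lemma-lin}(iv), the matrix $w_1u_1=w_2u_2$ has entries in $K$. Its determinant is not zero. Hence $u_1$ and $u_2$ are invertible.
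\end{proof}

\section{Vector bundle case}

\begin{lemma}\label{lemma-bases}
Let $(M_I)$ be an object of $\Vect_m(X)$ of constant rank $r$. Then $M_1$ and $M_2$ have bases whose transition matrix lies in $\GL_r(\A_{12})$.
\end{lemma}
\begin{proof}
For $i=1,2$, write $M_i=e\,\K_i^N$ with an idempotent matrix $e$. For $x$ of codimension $i$, put $M_x:=e\,K_x^N$. Suppose given free $\Oh_x$-submodules $L_x\subset M_x$ and a divisor $D$ such that
\begin{equation}\label{eq-bounded}
f_D\,e\,\Oh_x^N\subset L_x\subset f_D^{-1}\Oh_x^N\quad\text{for all }x\,.
\end{equation}
Then any bases of the $L_x$ form a basis of $M_i$. Indeed, they are the columns of a matrix $u$ over $\K_i$. The coordinates of the columns of $e$ form a matrix $v$ over $\K_i$. We have $uv=e$ and $vu=1$.

For $i=1$, take $L_\delta:=e\,\Oh_\delta^N$. This gives a basis of $M_1$, and hence an isomorphism $M_{12}\cong\K_{12}^r$. For $i=2$, define $L_\eta$ by the exact sequence
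\begin{equation}\label{eq-lattice}
0\longrightarrow L_\eta\longrightarrow M_\eta\longrightarrow\bigoplus\nolimits_{\delta\succ\eta}\big(K_{\delta\eta}/\Oh_{\delta\eta}\big)^r\,.
\end{equation}
Let $D$ bound the poles of the matrices of the projection $\K_{12}^N\to\K_{12}^r$ and of the inclusion $\K_{12}^r\to\K_{12}^N$. Since $K_\eta/\Oh_\eta$ embeds into $\bigoplus_\delta K_{\delta\eta}/\Oh_{\delta\eta}$, we get~\eqref{eq-bounded}. Non-zero elements of $\m_\eta$ act invertibly on $M_\eta$, and the last term of~\eqref{eq-lattice} has no non-zero elements killed by $\m_\eta$. So $L_\eta$ has depth two over the regular ring $\Oh_\eta$, and it is free. We obtain a basis of $M_2$ and a transition matrix $g\in\GL_r(\K_{12})$ whose components have entries in $\Oh_{\delta\eta}$.

Tensoring~\eqref{eq-lattice} with $\OO_\delta$ over $\OO_\eta$ shows that $g_{\delta\eta}$ acts injectively on $(K_{\delta\eta}/\Oh_{\delta\eta})^r$. So it acts injectively on $(\Oh_{\delta\eta}/\m_\delta)^r$. The ring $\Oh_{\delta\eta}/\m_\delta$ is Artinian, hence $g_{\delta\eta}\in\GL_r(\Oh_{\delta\eta})$. Thus both $g$ and $g^{-1}$ have entries in $\A_{12}$.
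\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor-vect}]
By Lemma~\ref{lemma-lin}(i) and~(iv), we have $\varprojlim_I\K_I=K$. This is full faithfulness.

Let $m\geqslant3$ and let $(M_I)$ be a system. The idempotents that define the loci of a given rank belong to $\varprojlim_I\K_I$, so the rank is a constant $r$. Let $g$ be the transition matrix from Lemma~\ref{lemma-bases}. Realize $M_3$ as a direct summand of $\K_3^N$. For $i=1,2$, the projection and the inclusion give matrices over $\K_{i3}$,
$$
a_i\colon\K_{i3}^N\to M_{i3}=\K_{i3}^r,\qquad b_i\colon\K_{i3}^r\to\K_{i3}^N\,.
$$
They satisfy $a_ib_i=1$, and over $\K_{123}$ we have $a_1=ga_2$ and $b_1g=b_2$. If $D$ bounds their poles, then their components multiplied by $f_D$ satisfy~$(*)$ for the divisor $2D$. By Proposition~\ref{prop-fact}, we can change the two bases so that they agree in $M_{12}$.

For $3\leqslant k\leqslant m$, tensor the second sequence of Lemma~\ref{lemma-lin}(iv) with the projective module $M_k$. We see that each basis vector determines an element of $M_k$ that agrees with it in $M_{1k}$ and $M_{2k}$. These elements agree in all $M_{jk}$ by Lemma~\ref{lemma-lin}(i). We get compatible maps $\K_I^r\to M_I$.

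The same argument for the dual bases gives compatible maps $M_I\to\K_I^r$. The composition is the identity for $I=\{1\}$, and so for all $I$ by full faithfulness. A split injection of projective modules of rank $r$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-tors}]
The equivalence of Theorem~\ref{theor-vect} respects tensor products, and exactness over $K$ can be checked over any non-zero $K$-algebra. The $G$-torsors over a $K$-algebra are the same as exact $K$-linear tensor functors from representations of $G$ to finitely generated projective modules,~\cite[Th.~3.2]{DM}. This gives~(i).

For~(ii), embed $Y$ into $\Pb^N_K$. Compatible points define a system of invertible quotients of $\K_I^{N+1}$, and so a $K$-point of $\Pb^N_K$. It lies in $Y$, because it does after base change to $\K_1$.

For~(iii), a factorization over $\K_{123}$ glues the three modules $\K_i^r$ into an object of $\Vect_3(X)$. A basis of the corresponding vector space gives the required factorization. The converse is clear.
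\end{proof}

\section{Galois case}

An object $(M_\Delta)$ of $\Cov_m(X)$ is not assumed to be adelic, so we must show that the bounds required by Proposition~\ref{prop-fact} hold automatically. Let $m\geqslant3$. The rings $K_x$ are domains, and every prime divisor meets a fixed hyperplane. Hence all $M_\Delta$ have the same rank $r$.

Let $B_x$ be the integral closure of $\Oh_x$ in $M_x$. It is a finite reflexive $\Oh_x$-module, and it is free if $x$ has codimension at most two. For $x\succ y$, we have
\begin{equation}\label{eq-B}
B_x\otimes_{\Oh_x}\Oh_{xy}=B_y\otimes_{\Oh_y}\Oh_{xy}\quad\text{inside }M_{xy}\,.
\end{equation}
Indeed, the map $\Oh_y\to\Oh_{xy}$ is regular because $\Oh_y$ is excellent. The map $\Oh_x\to\Oh_{xy}$ is flat, and its closed fibre is a formal fibre of the excellent ring $\OO_y$. So it is regular too, by Andr\'e's theorem that a formally smooth local homomorphism from a complete Noetherian local ring to a Noetherian local ring is regular~\cite{And}. Thus both sides of~\eqref{eq-B} are normal, and both equal the integral closure of $\Oh_{xy}$.

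Given a finite Galois extension $L/K$, let $Y$ be the normalization of $X$ in $L$ and let $\mathcal A$ be the direct image of $\OO_Y$. Put $A_\Delta:=\mathcal A\otimes\Oh_\Delta$, and let $C_x$ be the integral closure of $\Oh_x$ in $M_x\otimes_KL$. The algebras $C_x$ also satisfy~\eqref{eq-B}. We call a finite \'etale algebra \emph{split} if it is a product of copies of the base ring. By Krasner's lemma, we can choose $L$ so that $C_\delta$ is split over $A_\delta$ at each of the finitely many ramified points $\delta$. We consider only such extensions $L$. Then $C_\delta$ is \'etale over $A_\delta$ for all $\delta$.

If $x\succ y$, every prime of $\Oh_y$ lying over $x$ comes from the flat algebra $\Oh_{xy}$. So~\eqref{eq-B} shows:
\begin{itemize}
\item[$(\dagger)$] if $C_x$ is \'etale over $A_x$, then $C_y$ is \'etale over $A_y$ at all primes lying over $x$.
\end{itemize}
At the primes over the generic point of $X$, the algebra $C_y$ is \'etale by assumption. Thus $C_y$ is always \'etale over $A_y$ in codimension one. By the Zariski--Nagata purity theorem, it is \'etale whenever $Y$ is regular above $y$.

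\begin{lemma}\label{lemma-galadelic}
The modules $B_\delta$ and $B_\eta$ have bases whose transition matrices form an element $g\in\GL_r(\A_{12})$.
\end{lemma}
\begin{proof}
Fix $\delta$. By Krasner's lemma, $M_\delta\cong L'\otimes_KK_\delta$ for a finite \'etale $K$-algebra $L'$. Choose $L$ that also splits $L'$. Let $W\subset Y$ be the reduced preimage of $\bar\delta$. For almost all $\eta\in\bar\delta$, both $Y$ and $W$ are regular above $\eta$. Take such an $\eta$. Then $C_\eta$ is \'etale over $A_\eta$.

The ring $\OO_W\otimes\Oh_\eta$ is a product of discrete valuation rings, one for each local factor of $A_\eta$. Their fields of fractions are the residue fields of $A_{\delta\eta}$. So $A_\eta$ and $A_{\delta\eta}$ have the same idempotents. The algebra $C_\eta$ splits over $A_{\delta\eta}$, hence over these valuation rings, and hence over $A_\eta$ by Hensel's lemma.

It follows that $M_\eta\otimes L$ is the span over $K_\eta\otimes L$ of the idempotents of $M_{\delta\eta}\otimes L$. The same is true for $L'\otimes K_\eta\otimes L$. Taking Galois invariants, we get $M_\eta=L'\otimes K_\eta$ inside $M_{\delta\eta}$.

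As a basis of $B_\delta$, take a basis of the integral closure of $\OO_\delta$ in $L'$. By what we have shown, it is also a basis of $B_\eta$ for almost all $\eta\in\bar\delta$. So, for any choice of bases of the modules $B_\eta$, we have $g_{\delta\eta}\in\GL_r(\Oh_\eta)$ for almost all $\eta\in\bar\delta$. Together with~\eqref{eq-B}, this gives~\eqref{eq-adelic} for $g$ and $g^{-1}$.
\end{proof}

To treat the singular points of $Y$, we use the following generic form of purity.

\begin{lemma}\label{lemma-purity}
Let $y\in Y$ have codimension two. For almost all points $z\in\bar y$ of codimension three, the following holds. If a finite \'etale covering of the punctured spectrum of $\Oh_{Y,z}$ splits at the points lying over $y$, then it splits.
\end{lemma}
\begin{proof}
We may replace $Y$ by any neighbourhood of $y$. By~\cite{Lip}, the excellent two-dimensional scheme $\Spec\OO_{Y,y}$ has a resolution of singularities. After shrinking $Y$, it extends to a proper birational morphism $\rho\colon\widetilde Y\to Y$ with $\widetilde Y$ regular.

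Choose a finite radicial surjection $W\to\bar y$, with $W$ integral, such that $F:=(\widetilde Y\times_YW)_{\rm red}$ has a geometrically reduced generic fibre over $W$. After shrinking $Y$ again, $W$ is regular and $F\to W$ is flat with reduced fibres of dimension at most one.

Take $z\in\bar y$ of codimension three and make the base change to $\Oh_{Y,z}$, keeping the notation. Now $W$ is the spectrum of a discrete valuation ring, $\widetilde Y$ is regular, and the closed fibre of $\rho$ has codimension at least two. By purity, the given covering extends to a finite \'etale covering of $\widetilde Y$. By assumption, it splits over the generic fibre of $F\to W$.

Since $F$ is flat over $W$ with reduced closed fibre, it is integrally closed in its generic fibre. So the sections extend to $F$. In particular, the covering splits over the closed fibre of $\rho$. By proper base change it splits over $\widetilde Y$. The original covering is then generically split, and so it splits by normality.
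\end{proof}

\begin{lemma}\label{lemma-galstar}
The matrix $g$ of Lemma~\ref{lemma-galadelic} satisfies the hypothesis of Proposition~\ref{prop-fact}.
\end{lemma}
\begin{proof}
We first find $L$ such that $C_\xi$ is \'etale over $A_\xi$ for almost all $\xi$ of codimension three. Start with any $L$ as above. Let $\Sigma\subset X$ be the image of the singular locus of $Y$, a closed subset of codimension at least two. Outside $\Sigma$ the algebras $C_x$ are \'etale, and they remain so when $L$ is enlarged.

Let $\eta\in\Sigma$. The algebra $C_\eta$ is \'etale over the punctured spectra of the local factors of $A_\eta$. By Elkik's theorem~\cite[Th.~5]{Elk}, the punctured spectra of a henselian Noetherian local ring and of its completion have the same finite \'etale coverings. The fields of fractions of the henselizations of $Y$ are separable algebraic over $K$. Hence $C_\eta$ becomes split when $L$ is replaced by a suitable larger finite Galois extension. Do this for the finitely many $\eta\in\Sigma$, keeping $\Sigma$ unchanged.

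Now $C_x$ is \'etale at all points of codimension at most two. By~$(\dagger)$, each $C_\xi$ is \'etale over the punctured spectra of the local factors of $A_\xi$. Almost every $\xi\in\Sigma$ of codimension three is a specialization of some $\eta\in\Sigma$. By going-down, every point of $Y$ above such a $\xi$ is a specialization of a point above $\eta$. So~\eqref{eq-B} and Lemma~\ref{lemma-purity} show that $C_\xi$ is split for almost all $\xi\in\Sigma$. This gives the required $L$.

The sheaf $\mathcal A$ is coherent and torsion-free, and its trace map is non-zero. So there is a divisor $D$ such that, locally on $X$, multiplication by $f_D$ on $\mathcal A$ factors through a finite free module and $f_D=\Tr(c)$ for a section $c$ of $\mathcal A$. If $C_\xi$ is \'etale over $A_\xi$, then $C_\xi\cong A_\xi^r$ as a module. The composition
$$
B_\xi\hookrightarrow C_\xi\xrightarrow{\ f_D\ }C_\xi\xrightarrow{\ \Tr_{L/K}(c\,\cdot)\ }B_\xi
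$$
is multiplication by $f_D^2$, and it factors through a finite free $\Oh_\xi$-module. Tensor this factorization with $\Oh_{x\xi}$ and use~\eqref{eq-B}. We obtain~$(*)$ for the divisor $2D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor-gal}]
Let $m\geqslant2$, and let $\varphi$ be a morphism between the families induced by $L_1$ and $L_2$. Fix $a\in L_1$ and a basis of $L_2$, and let $(e_i^*)$ be the dual basis for the trace form. The coordinates of $\varphi_x(a)$ are $\Tr(\varphi_x(a)e_i^*)$. There is a divisor $D$ such that $f_Da$ and all $f_De_i^*$ are integral at every point, so these coordinates lie in $f_D^{-2}\Oh_x$. By Lemma~\ref{lemma-lin}(iv) and~(i), they belong to $K$ and do not depend on $x$. This proves full faithfulness.

Let $m\geqslant3$ and let $(M_\Delta)$ be a family. Let $L_0$ be the $K$-algebra of all compatible collections $a_x\in M_x$, for $x$ of codimension one or two, such that $f_Da_x\in B_x$ for some divisor $D$ and all $x$. By Lemma~\ref{lemma-galstar} and Proposition~\ref{prop-fact}, we have $g=u_1u_2^{-1}$. By Lemma~\ref{lemma-lin}(iv), the columns of $(u_1,u_2)$ form a $K$-basis of $L_0$. So $L_0\otimes K_x\cong M_x$ in codimension at most two. In particular, $L_0$ is finite \'etale over $K$.

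Let $\xi$ have codimension between $3$ and $m$, and let $a\in L_0$ be integral over $\OO_\xi$. By~\eqref{eq-B}, $a$ gives compatible elements of $B_\xi\otimes\Oh_{x\xi}$ for all $x\succ\xi$ of codimension one or two. The reflexive module $B_\xi$ is the kernel of a map of finite free modules. So by Lemma~\ref{lemma-lin}(iii) and~(i), these elements come from a unique element of $B_\xi$.

This defines a homomorphism $L_0\otimes K_\xi\to M_\xi$ of finite \'etale algebras over a domain. It becomes an isomorphism over the non-zero ring $K_{\delta\xi}$, so it is an isomorphism. By Lemma~\ref{lemma-lin}(i), compatibility along a flag can be checked after a point $\delta$ has been added to the flag. There it holds by construction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-pi}]
A compatible family of coverings of the schemes $U_\Delta$ restricts to an object of $\Cov_n(X)$. By Theorem~\ref{theor-gal}, it comes from a finite \'etale $K$-algebra $L$. Since $X$ is excellent and normal, the schemes $U_x$ are normal, and normalization commutes with base change to them. So the normalization of $U$ in $L$ induces the given covering of each $U_x$. In particular, it is \'etale. These identifications are compatible over $U_\Delta$, because $\Spec K_\Delta$ is schematically dense in $U_\Delta$.

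Full faithfulness follows from Theorem~\ref{theor-gal}, since morphisms of coverings of the normal scheme $U$ are the same as morphisms of their generic fibres.
\end{proof}

\section{Counterexample}

Three codimensions are needed in both theorems. In particular, the intersection formula on a surface does not extend to non-abelian objects.

\begin{prop}\label{prop-contr}
Let $X=\Pb^d_\Lambda$ have dimension $n\geqslant2$, and let $m=2$. Then neither of the functors in Theorems~\ref{theor-vect} and~\ref{theor-gal} is essentially surjective.
\end{prop}
\begin{proof}
The incidence graph of the points of codimension one and two contains a cycle. Over a field, take the hyperplanes $t_0=0$, $t_1=0$, $t_2=0$ and their pairwise intersections. Over $\Z$, take the divisors of $t_0$, $2$, $t_1$, $3$ and their cyclically consecutive intersections.

Put $M_x:=K_x\times K_x$ for all $x$ of codimension one or two. Glue these algebras by the transposition of the factors at one edge of the cycle, and by the identity at all other flags. This is an object of $\Cov_2(X)$. The gluing matrix satisfies~\eqref{eq-adelic}, so it also defines an algebra in $\Vect_2(X)$. If the underlying object of $\Vect_2(X)$ came from $K$, then so would its multiplication, by full faithfulness. So it suffices to show that the family is not induced by a quadratic \'etale $K$-algebra $L$.

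Such an $L$ would split over every $K_\delta$. By purity it would extend to a finite \'etale covering of $\Pb^d_\Lambda$. This covering comes from $\Lambda$ and splits over a hyperplane, so $L=K\times K$. A non-trivial idempotent of $L$ would then select one of the two factors of each $M_x$, compatibly with the gluing. This is impossible along the chosen cycle.
\end{proof}

\end{document}
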